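\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\calE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[Lacunary bilinear maximal functions]{Lacunary bilinear maximal functions along curves: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given of the theorem of Christ and Zhou on lacunary bilinear maximal functions along real analytic curves, for the full range of exponents. It rests on one explicit change of variables and one Calder\'on-Zygmund decomposition.
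\end{abstract}

\maketitle

\section{Results}

Fix a real analytic curve $\gamma=(\gamma_1,\gamma_2):I_0\to\R^2$, defined on an open interval, and a nonnegative function $\eta\in C_0^\infty(I_0)$. The object of study is the operator
\[
\calM(f_1,f_2)(x)=\sup_{k\in\Z}\Big|\int \prod_{j=1}^2 f_j(x+2^{-k}\gamma_j(t))\,\eta(t)\,dt\Big|,\qquad x\in\R .
\]
With $J=\gamma_1'-\gamma_2'$, the conditions imposed on the curve are these.

\medskip
\noindent{\bf Hypothesis 1.} No nontrivial real linear combination of $\gamma_1',\gamma_2'$ vanishes identically.

\noindent{\bf Hypothesis 2.} If $a,b_1,b_2\in\mathbb C$, $a\neq0$, and $b_1e^{a\gamma_1}+b_2e^{a\gamma_2}$ is constant, then $b_1=b_2=0$.

\noindent{\bf Hypothesis 3.} $J$ and $J'$ have no common zero in $I_0$.

\begin{theorem}[Christ and Zhou \cite{CZ}]\label{thm:main}
Assume Hypotheses 1, 2 and 3. If $p_1,p_2\in(1,\infty]$ and $q^{-1}=p_1^{-1}+p_2^{-1}$, then
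\[
\norm{\calM(f_1,f_2)}_q\le C\norm{f_1}_{p_1}\norm{f_2}_{p_2}
\]
with $C<\infty$ independent of $f_1,f_2$.
\end{theorem}

The circle $\gamma(t)=(\cos t,\sin t)$ is the model case. In \cite{CZ} it is also assumed that $\gamma'$ never vanishes; this will not be needed.

The original proof has two parts. The first is a general trilinear smoothing inequality, which descends from \cite{Christ,CDR}. It is obtained from local Fourier expansions, a splitting into structured and uniform parts, a sublevel set bound for measurable functions, a result on jets from a companion paper, and \L{}ojasiewicz's inequality. The second part passes to all scales by means of a Littlewood-Paley decomposition, shifted maximal functions, a weak type bound on $L^1\times L^1$, and bilinear interpolation.

We use none of these tools. To prove smoothing we expand the square of the $L^2$ norm of a single average, and take the chord $(u,v)=\gamma(t)-\gamma(s)$ as the variable of integration. Plancherel's theorem then produces an oscillatory integral operator, with no error term. The mixed derivative of its phase is an explicit multiple of $\kappa(s)-\kappa(t)$, where
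\begin{equation}\label{kappa}
\kappa=W/P,\qquad W=\gamma_1'\gamma_2''-\gamma_1''\gamma_2',\qquad P=\gamma_1'\gamma_2'J .
\end{equation}
Hypotheses 1 and 2 ensure that $\kappa$ is not constant, so integration by parts gives decay. To pass to all scales we apply a Calder\'on-Zygmund decomposition to one function in $L^r$, with $r>1$ close to $1$.

Several of the ingredients have a history. Smoothing for the parabola is due to Bourgain \cite{Bourgain}, and other proofs for that curve are in \cite{DR,GL}. Li \cite{Li} and Guo and Xiao \cite{GX} obtain decay by applying stationary phase to the bilinear multiplier, followed by $TT^*$. Our computation can be viewed as a form of their method on the other side of the Fourier transform, where no asymptotics are required. Closest to it is recent work of Wei \cite{Wei} on the circle. He uses the Cauchy-Schwarz inequality to reach a linear operator acting on $f\otimes\bar f$, and excises a neighborhood of the degenerate set, as we do. Since he treats a continuum of radii, he then invokes a maximal theorem based on decoupling. Pham \cite{Pham} applies Sobolev bounds for linear Radon transforms to related problems of Elekes-R\'onyai type. Hsu and Lin \cite{HL} characterize the analytic curves that satisfy a two-dimensional smoothing inequality; some curves allowed in Theorem~\ref{thm:main}, such as $(t,e^t)$, do not satisfy it.

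Lemma~\ref{lemma:improving} adapts a localization found in \cite{KS,Li,CZ}, and Lemma~\ref{lemma:osc} is a crude form of H\"ormander's bound \cite{Hormander}. Applying a single scale smoothing estimate directly to Calder\'on-Zygmund bad functions is a device familiar from sparse domination; see Lacey \cite{Lacey} and, for bilinear averages, \cite{BFOPZ}. What the present note contributes is the identity \eqref{mixed}, which handles all admissible curves at once, and the short route that it opens. No result of the cited papers is assumed.

\section{Single scale inequalities}

\subsection{Reduction to an arc}

By Hypothesis 1 and analyticity, the zeros of $P$ are isolated. Away from them, set $w_j=\gamma_j'/J$. Then
\begin{equation}\label{w}
w_1-w_2=1,\qquad w_1'=w_2'=W/J^2=\kappa\gamma_2'w_1=\kappa\gamma_1'w_2 .
\end{equation}

\begin{lemma}\label{lemma:kappa}
The function $\kappa$ is not constant on any interval.
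\end{lemma}

\begin{proof}
Suppose that $\kappa\equiv a$ on an interval free of zeros of $P$. By \eqref{w}, $w_1=c_1e^{a\gamma_2}$ and $w_2=c_2e^{a\gamma_1}$ there, with constants $c_j\neq0$. If $a=0$ then $\gamma_1'/\gamma_2'$ is constant, contrary to Hypothesis 1. If $a\neq 0$ then the identity $c_1e^{a\gamma_2}-c_2e^{a\gamma_1}=1$ extends to $I_0$ by analyticity, contrary to Hypothesis 2.
\end{proof}

Thus $\gamma_1',\gamma_2',J,W,\kappa'$ are quotients of real analytic functions on $I_0$, and none vanishes identically. A compact interval in $I_0$ containing the support of $\eta$ can therefore be cut, at finitely many points, into open intervals of length at most $1$ in which these functions have no zeros or poles. Fix one such interval $T=(\alpha,\beta)$, and let $d(t)=\min(t-\alpha,\beta-t)$. Any zeros at the endpoints have finite order, and those of $J$ are simple by Hypothesis 3. Hence, for some $N\geq1$,
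\begin{equation}\label{lower}
|\gamma_1'|,\ |\gamma_2'|,\ |W|,\ |\kappa'|\gtrsim d^N\quad\text{and}\quad |J|\gtrsim d\qquad\text{on } T.
\end{equation}
In particular $\gamma_1$, $\gamma_2$ and $\gamma_1-\gamma_2$ are strictly monotone on $T$. Here and below, implicit constants and the constants $C$ depend only on $\gamma$, $T$ and the Lebesgue exponents.

Set $R=\max_j\sup_T|\gamma_j|$ and
\[
A_k(f_1,f_2)(x)=\int_T\prod_{j=1}^2f_j(x+2^{-k}\gamma_j(t))\,dt,\qquad
\calN(f_1,f_2)=\sup_{k\in\Z}A_k(|f_1|,|f_2|),
\]
and write $A=A_0$. Since $\eta$ is bounded, it is enough to prove Theorem~\ref{thm:main} for $\calN$. From now on the arguments of $A_k$ are real-valued. The bounds \eqref{lower} are symmetric in $\gamma_1,\gamma_2$, so each estimate for $A_k$ below also holds with the roles of its two arguments exchanged.

\subsection{Lebesgue norm bounds}

\begin{lemma}\label{lemma:improving}
Let $r\in(1,2]$. If $\rho\in(1,r)$ is close enough to $r$, then
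\[
\norm{A(f_1,f_2)}_{r/2}\lesssim\norm{f_1}_\rho\norm{f_2}_\rho,\qquad
\norm{A(f_1,1)}_r\lesssim\norm{f_1}_\rho .
\]
\end{lemma}

\begin{proof}
We may take $f_j\ge0$. Partition $T$ into intervals $T'$, two of each length $\ell=2^{-i}|T|$ with $i\ge2$, so that $d\ge\ell$ on $T'$. Let $A'$ be the part of $A$ coming from $t\in T'$. Partition $\R$ into intervals $I$ of length $\ell$, and put $I_j=I+\gamma_j(T')$. As $I$ varies, the intervals $I_j$ have bounded overlap.

The map $(x,t)\mapsto(x+\gamma_1(t),x+\gamma_2(t))$ sends $I\times T'$ injectively into $I_1\times I_2$, with Jacobian $|J|\gtrsim\ell$. By H\"older's inequality on $I\times T'$,
\[
\int_IA'(f_1,f_2)\lesssim(\ell^2)^{1-1/\rho}\,\ell^{-1/\rho}\prod_j\norm{f_j}_{L^\rho(I_j)} .
\]
By H\"older's inequality on $I$,
\[
\int_IA'(f_1,f_2)^{r/2}\le\ell^{1-r/2}\Big(\int_IA'(f_1,f_2)\Big)^{r/2}
\lesssim\ell^\tau\prod_j\norm{f_j}_{L^\rho(I_j)}^{r/2},
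\]
where $\tau=1+\frac r2-\frac{3r}{2\rho}$. As $\rho\to r$, $\tau$ tends to $\frac{r-1}2$, so we may assume that $\tau>0$. Because $\rho<r$, we have $\sum_I\norm{f_j}_{L^\rho(I_j)}^r\lesssim\norm{f_j}_\rho^r$. Sum over $I$ by Cauchy-Schwarz, and then over $T'$ using $r/2\le1$. This gives the first inequality.

The operator $f_1\mapsto A(f_1,1)$ is convolution with a function $\mu\geq0$ satisfying $\int\mu^\nu=\int_T|\gamma_1'|^{1-\nu}$. By \eqref{lower} this is finite for $1\le\nu<1+N^{-1}$. Young's inequality, with $\nu^{-1}=1+r^{-1}-\rho^{-1}$, gives the second.
\end{proof}

\subsection{The smoothing inequality}

Let $E_n$ be the operator that replaces a function by its average on each dyadic interval of length $2^{-n}$. The next theorem is proved in \S\ref{section:smoothing}.

\begin{theorem}\label{thm:smoothing}
There is $\sigma>0$ with the following property. If $n\ge0$, $|f_1|,|f_2|\le1$, $f_1$ vanishes outside $[0,1)$, and $E_nf_1=0$, then $\norm{A(f_1,f_2)}_2\lesssim2^{-\sigma n}$.
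\end{theorem}

Truncation carries this decay over to exponents near $1$.

\begin{corollary}\label{cor:decay}
For each $r\in(1,2]$ there is $\eps>0$ such that, whenever $k\in\Z$, $n\ge0$ and $E_{k+n}f_1=0$,
\[
\norm{A_k(f_1,f_2)}_{r/2}\lesssim2^{-\eps n}\norm{f_1}_r\norm{f_2}_r,\qquad
\norm{A_k(f_1,1)}_r\lesssim2^{-\eps n}\norm{f_1}_r .
\]
\end{corollary}

\begin{proof}
A dilation reduces matters to $k=0$. Suppose first that $f_1$ vanishes outside $[0,1)$. For such a first argument, $A(f_1,f_2)$ is supported in $[-R,1+R]$ and depends only on the values of $f_2$ in $[-2R,1+2R]$. So we may assume that $f_2$ is supported in the latter interval and that $\norm{f_j}_r=1$. With $\rho$ as in Lemma~\ref{lemma:improving}, it follows that $\norm{f_j}_\rho\lesssim1$.

Let $L=2^{\sigma n/3}$, and split $f_j=g_j+h_j$ with $g_j=f_j\one_{|f_j|\le L}$. Then $\norm{h_j}_\rho\le L^{1-r/\rho}$. Since $E_nf_1=0$, we also have $f_1=g+h$ with $g=g_1-E_ng_1$ and $h=h_1-E_nh_1$. Thus
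\begin{align*}
A(f_1,f_2)&=A(g,g_2)+A(h,g_2)+A(f_1,h_2),\\
A(f_1,1)&=A(g,1)+A(h,1).
\end{align*}
Theorem~\ref{thm:smoothing} bounds the first term on each line by $O(L^22^{-\sigma n})$ in $L^2$, and hence in $L^{r/2}$ and $L^r$. Lemma~\ref{lemma:improving} bounds the others by $O(L^{1-r/\rho})$. Both quantities are $O(2^{-\eps n})$ for some $\eps>0$.

In general, apply this case, translated by $m\in\Z$, to $f_1\one_{[m,m+1)}$. We obtain
\[
\int|A(f_1,f_2)|^{r/2}\lesssim2^{-\eps nr/2}\sum_m\norm{f_1}_{L^r[m,m+1]}^{r/2}\norm{f_2}_{L^r[m-2R,m+1+2R]}^{r/2},
\]
and Cauchy-Schwarz gives the first inequality. The second holds because the functions $A(f_1\one_{[m,m+1)},1)$ have boundedly overlapping supports.
\end{proof}

\section{Reduction to a distributional inequality}

Since $\calN$ is monotone in each argument, all exponents can be reached from an estimate for one function at one height.

\begin{lemma}\label{lemma:weak}
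If $r\in(1,2]$ and $0\le f\in L^r$, then
\[
\big|\{\calN(1+f,1+f)>13\}\big|\lesssim\norm{f}_r^r .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The argument is the usual one of Marcinkiewicz. Let $f_j\ge0$ and $\norm{f_j}_{p_j}=1$. We may assume that $p=\min(p_1,p_2)$ is finite, the other case being trivial. Fix $1<r<\min(p,2)$. Let $g$ be the sum of $f_j^{p_j}$ over those $j$ with $p_j<\infty$, so that $\int g\le2$. For $\lambda>0$ put $h_\lambda=(g/\lambda)^{1/p}\one_{g>\lambda}$. Then $f_j\le\lambda^{1/p_j}(1+h_\lambda)$ for $j=1,2$, and therefore
\[
\calN(f_1,f_2)\le\lambda^{1/q}\calN(1+h_\lambda,1+h_\lambda).
\]
By Lemma~\ref{lemma:weak},
\begin{align*}
13^{-q}\int\calN(f_1,f_2)^q&=\int_0^\infty\big|\{\calN(f_1,f_2)>13\lambda^{1/q}\}\big|\,d\lambda\\
&\lesssim\int_\R\int_0^{g(x)}\Big(\frac{g(x)}\lambda\Big)^{r/p}\,d\lambda\,dx\le\frac2{1-r/p}.\qedhere
\end{align*}
\end{proof}

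\section{Proof of Lemma~\ref{lemma:weak}}

By monotone convergence we may assume that $f$ is bounded. Select the maximal dyadic intervals $I$ on which the average of $f^r$ exceeds $1$. They are disjoint, and their total length is at most $\norm f_r^r$. The average of $f$ on each is at most $2$, and $f\le1$ almost everywhere outside their union. Let $O_i$ be the union of the selected intervals of length $2^{-i}$, and let $b_i=(f-E_if)\one_{O_i}$. Then
\begin{equation}\label{cz}
E_ib_i=0,\qquad\sum_i\norm{b_i}_r^r\le2^r\norm f_r^r,\qquad 1+f\le3+\sum_ib_i\quad\text{a.e.}
\end{equation}

Let $\calE$ be the set of points within distance $R|I|$ of some selected $I$, so that $|\calE|\lesssim\norm f_r^r$. If $x\notin\calE$ and $i<k$, then $b_i(x+2^{-k}\gamma_j(t))=0$ for all $t\in T$. Insert the last inequality of \eqref{cz} into both arguments of $A_k$ and expand, as we may since $\sum_i|b_i|$ is bounded. Outside $\calE$ this yields
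\[
\calN(1+f,1+f)\le9+3X+Y,
\]
where
\[
X=\sum_{n\ge0}\sup_k\big(|A_k(b_{k+n},1)|+|A_k(1,b_{k+n})|\big),\qquad
Y=\sum_{m,n\ge0}\sup_k|A_k(b_{k+m},b_{k+n})| .
\]

Majorize the suprema in $X$ by $\ell^r$ norms. Corollary~\ref{cor:decay} and \eqref{cz} give
\[
\norm X_r\lesssim\sum_{n\ge0}2^{-\eps n}\Big(\sum_k\norm{b_{k+n}}_r^r\Big)^{1/r}\lesssim\norm f_r .
\]
For $Y$, use $r/2\le1$, and apply the corollary in the argument that has the larger index. By Cauchy-Schwarz in $k$,
\[
\int Y^{r/2}\lesssim\sum_{m,n\ge0}2^{-\eps r\max(m,n)/2}\sum_k\norm{b_{k+m}}_r^{r/2}\norm{b_{k+n}}_r^{r/2}\lesssim\norm f_r^r .
\]
The set in the lemma is contained in $\calE\cup\{X>1\}\cup\{Y>1\}$, so Chebyshev's inequality finishes the proof. \qed

\section{Proof of the smoothing inequality}\label{section:smoothing}

\subsection{Chord coordinates}

For $(s,t)\in T^2$ define
\[
u=\gamma_1(t)-\gamma_1(s),\qquad v=\gamma_2(t)-\gamma_2(s),\qquad\phi=\gamma_1(s)-\gamma_2(s).
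\]
Let $\delta\in(0,1]$ be a parameter, and let $U\subset T^2$ be the open set on which $d(s)$, $d(t)$ and $|u|$ all exceed $\delta$.

\begin{lemma}\label{lemma:chord}
The map $(s,t)\mapsto(u,v)$ is a diffeomorphism of $U$ onto an open set $\Omega\subset[-2R,2R]^2$ whose sections $\{v:(u,v)\in\Omega\}$ are intervals. Regarded as a function on $\Omega$, $\phi$ satisfies $|\phi_{uv}|\gtrsim\delta^C$, and its derivatives of order at most $3$ are $O(\delta^{-C})$.
\end{lemma}

\begin{proof}
Write $w=w_2=\gamma_2'/J$. The Jacobian determinant of the map is
\[
D=\gamma_1'(t)\gamma_2'(s)-\gamma_1'(s)\gamma_2'(t)=J(s)J(t)\big(w(s)-w(t)\big).
\]
On $U$ we have $|s-t|\gtrsim\delta$, and $d>\delta$ between $s$ and $t$. Since $w'=W/J^2$, the mean value theorem and \eqref{lower} give
\begin{equation}\label{Dlower}
|D|\gtrsim\delta^C,\qquad|\kappa(s)-\kappa(t)|\gtrsim\delta^C\qquad\text{on }U.
\end{equation}

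The function $\gamma_1$ maps $\{d>\delta\}$ diffeomorphically onto an interval $Z$. For $|u_0|>\delta$, the level set $\{u=u_0\}$ in $U$ is therefore parametrized by $z=\gamma_1(s)$, which ranges over the interval $Z\cap(Z-u_0)$. Along it, $dv/dz=-D/(\gamma_1'(s)\gamma_1'(t))\neq0$. This proves the first assertion.

The coordinate vector fields are
\begin{equation}\label{fields}
\partial_u=D^{-1}\big(\gamma_2'(t)\partial_s+\gamma_2'(s)\partial_t\big),\qquad
\partial_v=-D^{-1}\big(\gamma_1'(t)\partial_s+\gamma_1'(s)\partial_t\big).
\end{equation}
Together with \eqref{Dlower}, these formulas give the upper bounds. They also give
\[
\phi_u=\frac{\gamma_2'(t)J(s)}D=\frac{w(t)}{w(s)-w(t)} .
\]
By \eqref{w}, $w'=\kappa\gamma_1'w$. Hence $\partial_v[w(y)]=-D^{-1}\gamma_1'(s)\gamma_1'(t)\,\kappa(y)w(y)$ both for $y=s$ and for $y=t$. It follows that
\begin{equation}\label{mixed}
\phi_{uv}=\frac{w(s)\,\partial_v[w(t)]-w(t)\,\partial_v[w(s)]}{(w(s)-w(t))^2}
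=\frac{P(s)P(t)}{D^3}\,\big(\kappa(s)-\kappa(t)\big).
\end{equation}
As $D$ is bounded, \eqref{lower} and \eqref{Dlower} yield the lower bound.
\end{proof}

Fix a smooth function $\theta:\R\to[0,1]$ that vanishes on $[-2,2]$ and equals $1$ outside $[-3,3]$. On $T^2$ define
\[
\chi(s,t)=\theta\Big(\frac u\delta\Big)\prod_{y\in\{\alpha,\beta\}}\theta\Big(\frac{s-y}\delta\Big)\theta\Big(\frac{t-y}\delta\Big),
\]
which has compact support in $U$. Since $\gamma_1'$ has constant sign, integrating \eqref{lower} over the middle third of the interval between $s$ and $t$ shows that $|u|\gtrsim|s-t|^{N+1}$ on $T^2$. Consequently
\begin{equation}\label{discard}
\iint_{T^2}(1-\chi)\,ds\,dt\lesssim\delta^{1/(N+1)} .
\end{equation}
In the new coordinates, $\chi\,ds\,dt=a(u,v)\,du\,dv$ with $a=\chi/|D|\in C_0^\infty(\Omega)$. By \eqref{Dlower} and \eqref{fields}, $\norm a_{C^1}\lesssim\delta^{-C}$.

\subsection{An oscillatory integral operator}

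For $\xi\in\R$ define
\[
S_\xi g(v)=\int e^{2\pi i\xi\phi(u,v)}a(u,v)\,g(u)\,du .
\]

\begin{lemma}\label{lemma:osc}
For $g\in L^2$ and $\xi\ne0$, $\norm{S_\xi g}_2\lesssim\delta^{-C}|\xi|^{-1/4}\norm g_2$. If also $g\in C^1$, then $\norm{S_\xi(g')}_2\lesssim\delta^{-C}(1+|\xi|)\norm g_2$.
\end{lemma}

\begin{proof}
For the second inequality, integrate by parts and apply Cauchy-Schwarz. For the first, the kernel of $S_\xi S_\xi^*$ is
\[
K(v,\tilde v)=\int e^{2\pi i\xi\psi(u)}a(u,v)a(u,\tilde v)\,du,\qquad\psi(u)=\phi(u,v)-\phi(u,\tilde v).
\]
On the support of the integrand, the segment from $(u,v)$ to $(u,\tilde v)$ lies in $\Omega$. So Lemma~\ref{lemma:chord} gives $|\psi'|\gtrsim\delta^C|v-\tilde v|$ and $|\psi''|\lesssim\delta^{-C}|v-\tilde v|$ there. One integration by parts, combined with the trivial bound, shows that
\[
|K(v,\tilde v)|\lesssim\delta^{-C}\min\big(1,|\xi(v-\tilde v)|^{-1}\big)\le\delta^{-C}|\xi(v-\tilde v)|^{-1/2}.
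\]
Since $K$ is supported in $[-2R,2R]^2$, Schur's test gives $\norm{S_\xi S_\xi^*}\lesssim\delta^{-C}|\xi|^{-1/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:smoothing}}

Only the values of $f_2$ in $[-2R,1+2R]$ matter, so assume that it vanishes elsewhere. Put $f_j^u(y)=f_j(y+u)f_j(y)$. Expanding the square and substituting $y=x+\gamma_2(s)$, we find that
\[
\norm{A(f_1,f_2)}_2^2=\iint_{T^2}G\,ds\,dt,\qquad G(s,t)=\int f_1^u(y+\phi)\,f_2^v(y)\,dy .
\]
Here $|G|\le1$, so by \eqref{discard} inserting the factor $\chi$ changes the integral by $O(\delta^{1/(N+1)})$.

Let $F(y)=\int_0^yf_1$. Because $E_nf_1=0$, $F$ vanishes on $2^{-n}\Z$ and outside $[0,1]$, and $|F|\le2^{-n}$. Introduce the ambiguity functions
\begin{align*}
V_j(\xi,u)&=\int f_j(y+u)f_j(y)e^{-2\pi i\xi y}\,dy\qquad(j=1,2),\\
V_0(\xi,u)&=\int F(y+u)f_1(y)e^{-2\pi i\xi y}\,dy .
\end{align*}
They are continuous, and $\partial_uV_0=V_1$. By Plancherel's theorem in $y$, their norms in $L^2(\R^2)$ are
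\[
\norm{V_j}_2=\norm{f_j}_2^2\lesssim1\quad(j=1,2),\qquad\norm{V_0}_2=\norm F_2\norm{f_1}_2\le2^{-n}.
\]
Plancherel's theorem also gives $G=\int e^{2\pi i\xi\phi}\,V_1(\xi,u)\overline{V_2(\xi,v)}\,d\xi$. Passing to chord coordinates, we arrive at the identity
\begin{equation}\label{identity}
\iint_{T^2}G\chi\,ds\,dt=\int_\R\big\langle S_\xi V_1(\xi,\cdot),\,V_2(\xi,\cdot)\big\rangle\,d\xi .
\end{equation}
Fubini's theorem applies because $V_1,V_2\in L^2(\R^2)$ and $a$ is bounded with compact support.

Let $\Lambda=2^{4n/5}$. Where $|\xi|>\Lambda$, use the first bound of Lemma~\ref{lemma:osc}. Where $|\xi|\le\Lambda$, use the second, with $g=V_0(\xi,\cdot)$. By Cauchy-Schwarz in $\xi$, the modulus of \eqref{identity} is at most a constant times
\[
\delta^{-C}\big(\Lambda^{-1/4}\norm{V_1}_2+\Lambda\norm{V_0}_2\big)\norm{V_2}_2\lesssim\delta^{-C}2^{-n/5}.
\]
We have shown that, for a fixed $C>0$ and every $\delta\in(0,1]$,
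\[
\norm{A(f_1,f_2)}_2^2\lesssim\delta^{1/(N+1)}+\delta^{-C}2^{-n/5}.
\]
The choice $\delta=2^{-n/(10C)}$ proves Theorem~\ref{thm:smoothing}, and with it Theorem~\ref{thm:main}. \qed

\end{document}
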